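\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,sectsty,hyperref}
\allsectionsfont{\centering\normalfont\scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\bar{\alpha}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
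\DeclareMathOperator{\dv}{div}

\title{\rule{\linewidth}{0.5pt}\\[0.4cm]
\large The Anderson Equation on Stratified Lie Groups: A Short Proof\\
\rule{\linewidth}{0.8pt}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This article gives a short proof of a theorem of Mayorcas and Singh, the convergence of the renormalised solutions to
\[
\partial_t u=\sum_i X_i^2u+u(\xi-c)
\]
on a compact quotient of a Carnot group, for Gaussian noise of regularity in $(-3/2,-1)$. An exponential change of unknown gives an equation in divergence form, which is solved by a Neumann series. All the analytic estimates are derived from the standard properties of the heat kernel and the Green function, without regularity structures, paraproducts or wavelets. The proof covers the same noises and initial conditions as the original one, and gives a better weight at time zero.
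\end{abstract}

\noindent\textit{Keywords:} Parabolic Anderson model, stratified Lie groups, renormalisation, exponential transform, heat semigroup.

\noindent\textit{2020 MSC:} 60H17 (Primary); 35H10, 35R03, 60H15 (Secondary)

\tableofcontents

\section{Introduction}

Mayorcas and Singh \cite{MS25} extended the theory of regularity structures \cite{Hai14} to homogeneous Lie groups. Their main application, \cite[Thm.~6.4]{MS25}, concerns the equation
\begin{equation}\label{eq:pam}
\partial_t u_\eps=\Delta u_\eps+u_\eps(\xi_\eps-c_\eps),\qquad u_\eps|_{t=0}=u_0 .
\end{equation}
Here $\Delta=\sum_{i=1}^mX_i^2$ is the sub-Laplacian on a compact quotient $S$ of a stratified group $\G$, and $\xi_\eps$ is a mollification of a Gaussian noise of regularity $\al\in(-3/2,-1)$. The theorem says that for suitable constants $c_\eps$, and any $u_0$ of regularity $\eta>-(2+\al)$, the solutions converge in probability to a limit which does not depend on the mollifier. We restate it as Theorem~\ref{th:main} and prove it directly.

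The proof has an analytic part and a stochastic part.
\begin{enumerate}
\item For any smooth $W$, the solution of \eqref{eq:pam} is a function of
\[
W,\qquad \nabla W,\qquad Z=\xi_\eps-c_\eps+\Delta W+|\nabla W|^2 .
\]
We show that this function is locally Lipschitz when all three are measured in a H\"older norm of exponent slightly above $-1/2$.
\item For an explicit $W=W_\eps$, quadratic in the noise, we show that the three fields converge in this norm. This is a second moment computation.
\end{enumerate}
Besides Wick calculus and Gaussian hypercontractivity, which are recalled in Section~\ref{sec:stochastic}, we rely on the following classical facts.

\begin{theorem}[{\cite[Thms.~2.1 \& 3.1]{Fol75}, \cite[Ch.~1]{FS82}}]\label{th:folland}
Let $\G$ be a stratified group of homogeneous dimension $Q$.
\begin{enumerate}[label=(\roman*)]
\item The heat semigroup $P_t=e^{t\Delta}$ is given by $P_tf=f*p_t$, where $p_t(x)=t^{-Q/2}p_1(t^{-1/2}\cdot x)$ and $p_1$ is a non-negative Schwartz function of integral one with $p_1(x^{-1})=p_1(x)$.
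\item If $Q\geq3$, there is a function $G$, smooth on $\G\setminus\{e\}$ and homogeneous of degree $2-Q$, such that $-\Delta G=\delta_e$.
\end{enumerate}
\end{theorem}

\subsection{Related Literature}

The exponential transform was used by Hairer and Labb\'e \cite{HL15} to construct the parabolic Anderson model on $\R^2$. We follow their overall plan, including the use of a truncated Green function. Exponents containing further nonlinear corrections were used for the Anderson Hamiltonian by Gubinelli, Ugurcan and Zachhuber \cite{GUZ20}, and by Matsuda and van Zuijlen \cite{MvZ22}, who rely on regularity structures for the stochastic input. See \cite{JP23} for a related treatment of $\Phi^4_3$.

The closest work is that of Mouzard and Ouhabaz \cite{MO23}. On the three-dimensional torus they use the same two-term exponent as we do, and meet the same products. They construct the quadratic form of the operator, and hence an $L^2$ semigroup, by means of Fourier series and Besov product estimates. Theorem~\ref{th:main} asks instead for uniform convergence from distributional initial data.

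Parabolic equations with a drift of regularity above $-1/2$ are well understood on $\R^d$; see \cite{FIR17}, and \cite{IPRT24} for Fokker--Planck equations. Bailleul and Bernicot \cite{BB16} used H\"older spaces defined by a heat semigroup to study singular equations, and Bernicot and Frey \cite{BF18} derived algebra properties of Sobolev spaces from the carr\'e du champ. Our product estimate is in this spirit. It rests on a standard semigroup interpolation identity, of the kind used throughout \cite{BGL14}.

On the Heisenberg group, Anderson equations with time-dependent noise were solved in the It\^o sense in \cite{BOTW22} and pathwise in \cite{BCHOTW25}; see also \cite{Tin26}. On Euclidean spaces and tori, the flow equation was recently used to reach the full subcritical regime in \cite{FMM26}. For Theorem~\ref{th:main} itself we know of no earlier proof other than that of \cite{MS25}.

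\subsection{A Motivating Computation}

Suppose that $\partial_tu=\Delta u+\zeta u$ and let $w=e^Wu$, with $\zeta$ and $W$ smooth. The Leibniz rule gives
\begin{equation}\label{eq:transformed}
\partial_tw=\Delta w-2\dv(w\nabla W)+Zw,\qquad Z=\zeta+\Delta W+|\nabla W|^2 .
\end{equation}
If $\nabla W$ and $Z$ have regularity $-s$, then $w$ should have regularity $1-s$, and both products in \eqref{eq:transformed} make sense when $s<1/2$.

Take $\zeta=\xi-c$. The choice $W=Y$ with $-\Delta Y\approx\xi$ gives $s\approx-1-\al$ for the drift, which is admissible exactly when $\al>-3/2$. However, it leaves $Z\approx|\nabla Y|^2-c$, of regularity $2+2\al$, and this can be multiplied by $w$ only when $\al>-4/3$. We therefore take $W=Y+V$ with $-\Delta V\approx|\nabla Y|^2-c$. Then
\[
Z\approx2\nabla Y\cdot\nabla V+|\nabla V|^2 .
\]
For $\al>-3/2$ the variance of $\nabla V$ is bounded. We shall see that $Z$ is then no rougher than $\nabla Y$ and needs no further renormalisation.

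\subsection{Structure and Contributions of the Paper}

Section~\ref{sec:analysis} proves the estimates we need on $S$. Section~\ref{sec:evolution} contains the analytic part of the proof, and Section~\ref{sec:anderson} the main theorem and the stochastic part.

The proof in \cite{MS25} passes through Taylor expansions on the group, the reconstruction theorem, Schauder estimates for singular modelled distributions, a renormalisation group and diagrammatic bounds on a model. None of these, and no result of \cite{MS25}, is used here. Three choices also allow us to do without the harmonic analysis on which \cite{HL15,MO23} rely.
\begin{itemize}
\item We keep the transformed equation in divergence form. Only H\"older exponents below one then occur, and we never commute a vector field with $P_t$.
\item The single identity \eqref{eq:carre} gives both the product of a function with a distribution and the continuity of $W\mapsto e^W$.
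\item One multilinear estimate, Lemma~\ref{lem:multilinear}, bounds all the random fields. Their convergence and their independence of the mollifier follow from the convergence of deterministic kernels in a weighted supremum norm.
\end{itemize}

\subsection{Open Problems and Wider Context}

The argument uses the linearity of \eqref{eq:pam}, so it does not replace the general framework of \cite{MS25}, which is designed for nonlinear equations as well. It also stops at $\al=-3/2$, where the product $w\nabla W$ ceases to be classical. It would be interesting to find a comparably short proof for $\al\in(-2,-3/2]$.

\paragraph{Notation:} We write $\nabla f=(X_1f,\dots,X_mf)$ and $\dv F=\sum_iX_iF_i$, so that $\Delta=\dv\nabla$. The norm of a vector-valued function is the sum of the norms of its components. The constants hidden in $\lesssim$ may depend on $\G$, $S$, $T$, the exponents, the fixed kernels and their supports, but never on $\eps$.

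\section{Analysis on Stratified Lie Groups}\label{sec:analysis}

Let $\G$ be a stratified Lie group with identity $e$, dilations $x\mapsto\lambda\cdot x$ and homogeneous dimension $Q$. Let $X_1,\dots,X_m$ be a basis of the first layer, viewed as left-invariant vector fields. All homogeneous norms on $\G$ are equivalent. We use the Carnot--Carath\'eodory norm $|\cdot|$, for which $d(x,y)=|x^{-1}y|$ is a distance. A ball of radius $r$ has Haar measure proportional to $r^Q$.

\subsection{Discrete Subgroups and Convolution}

Fix a lattice $\Gamma\subset\G$ and let $S=\{\Gamma x:x\in\G\}$ be the compact quotient, with the induced measure and the distance $d(x,y)=\min_{\gamma\in\Gamma}|x^{-1}\gamma y|$. Balls in $S$ have measure $\lesssim r^Q$. Discreteness of $\Gamma$ and compactness of $S$ give, uniformly in $x,y\in\G$,
\begin{equation}\label{eq:lattice}
\#\{\gamma\in\Gamma:|x^{-1}\gamma y|\leq R\}\lesssim(1+R)^Q,\qquad \min_{\gamma\neq e}|x^{-1}\gamma x|\gtrsim1 .
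\end{equation}
We identify functions and distributions on $S$ with left $\Gamma$-invariant ones on $\G$. For such an $f$ and a kernel $k$ on $\G$,
\[
f*k(x)=\int_\G f(y)k(y^{-1}x)\dd y=\int_Sk^S(x,y)f(y)\dd y,\qquad k^S(x,y)=\sum_{\gamma\in\Gamma}k(y^{-1}\gamma x),
\]
and $X_i(f*k)=f*X_ik$. For $a>0$ set
\[
|k|_a=\sup_{x\neq e}|x|^a|k(x)| .
\]
If $k$ is supported in a fixed ball, \eqref{eq:lattice} gives $|k^S(x,y)|\lesssim|k|_a\,d(x,y)^{-a}$.

\begin{lemma}\label{lem:conv}
Let $0<a,b<Q$. On $\G$ and on $S$ one has $\int_{d(x,z)\leq r}d(x,z)^{-a}\dd z\lesssim r^{Q-a}$. If moreover $a+b>Q$, then
\[
\int d(x,z)^{-a}d(z,y)^{-b}\dd z\lesssim d(x,y)^{Q-a-b},
\]
and in particular $|k*k'|_{a+b-Q}\lesssim|k|_a|k'|_b$.
\end{lemma}
\begin{proof}
Summing over dyadic shells gives the first bound, and also $\int_{d(x,z)>r}d(x,z)^{-a-b}\dd z\lesssim r^{Q-a-b}$. Take $r=d(x,y)/2$. On the ball of radius $r$ about $x$ we have $d(z,y)\geq r$, so the first bound applies. The ball about $y$ is symmetric. Outside both balls $d(z,y)\geq d(x,z)/3$, and the bound for the exponent $a+b$ applies.
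\end{proof}

\subsection{The Heat Semigroup and H\"older Norms}

By scaling, $\|X_{i_1}\cdots X_{i_n}p_t\|_{L^1(\G)}\lesssim t^{-n/2}$. Since $P_tf(x)=\int_\G f(y)p_t(x^{-1}y)\dd y$, derivatives can also be moved from $f$ to $p_t$ by integration by parts. Hence
\begin{equation}\label{eq:heat}
\|X_{i_1}\cdots X_{i_n}P_tf\|_\infty+\|P_tX_{i_1}\cdots X_{i_n}f\|_\infty\lesssim t^{-n/2}\|f\|_\infty .
\end{equation}
The decay of $p_1$ and \eqref{eq:lattice} give, for $t\leq1$,
\begin{equation}\label{eq:ultra}
0\leq p_t^S(x,y)\lesssim t^{-Q/2},\qquad\int_Sp_t^S(x,y)\dd y=1 .
\end{equation}
In particular $P_t$ is a contraction of $L^\infty(S)$, and $\|P_tf\|_\infty\lesssim t^{-Q/(2p)}\|f\|_{L^p(S)}$ for $p\geq1$.

\begin{definition}
For $\theta<1$ and $f\in\cD'(S)$, set
\[
\|f\|_\theta=\sup_{t\in(0,1]}\Big(t^{-(\theta\wedge0)/2}\|P_tf\|_\infty+t^{(1-\theta)/2}\|\nabla P_tf\|_\infty\Big).
\]
\end{definition}

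These norms increase with $\theta$, and $\|f\|_\infty\leq\|f\|_\theta$ for $\theta\geq0$. For $\theta<0$, writing $\nabla P_t=\nabla P_{t/2}P_{t/2}$ shows that the second term may be dropped, and that $(0,1]$ may be replaced by any bounded interval $(0,T]$, up to equivalence of norms.

\begin{lemma}\label{lem:holder}
Let $\beta,s\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $-\beta<\theta\leq\beta$ and one of $f,g$ is smooth, then $\|fg\|_\theta\lesssim\|f\|_\beta\|g\|_\theta$.
\item $\|X_if\|_{-1-s}\lesssim\|f\|_{-s}$.
\item $\|f\|_{1-s}\lesssim\|f\|_{-s}+\|\nabla f\|_{-s}$.
\item If $\theta<0$ and $t\leq T$, then $\|P_tf\|_\infty+t^{1/4}\|P_tf\|_{1/2}\lesssim t^{\theta/2}\|f\|_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we normalise the right-hand side so that the norms appearing there are at most one.

(a) Differentiating $r\mapsto P_{t-r}(P_rf\,P_rg)$ on $(0,t)$ gives
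\begin{equation}\label{eq:carre}
P_t(fg)=P_tf\,P_tg+2\int_0^tP_{t-r}\big(\nabla P_rf\cdot\nabla P_rg\big)\dd r .
\end{equation}
The first term is $O(t^{(\theta\wedge0)/2})$. Its gradient is $O(t^{(\beta-1+\theta\wedge0)/2}+t^{(\theta-1)/2})=O(t^{(\theta-1)/2})$, because $\theta\leq\beta$. In the second term, $\|\nabla P_rf\cdot\nabla P_rg\|_\infty\lesssim r^{(\beta+\theta)/2-1}$ with $\beta+\theta>0$. So this term is bounded, and by \eqref{eq:heat} its gradient is at most a multiple of
\[
\int_0^t(t-r)^{-1/2}r^{(\beta+\theta)/2-1}\dd r\lesssim t^{(\beta+\theta-1)/2}\leq t^{(\theta-1)/2}.
\]

(b) Apply $P_tX_i$ to $f=P_tf-\int_0^t\dv(\nabla P_rf)\dd r$. By \eqref{eq:heat},
\[
\|P_tX_if\|_\infty\lesssim t^{-1/2}t^{-s/2}+t^{-1}\int_0^tr^{-(1+s)/2}\dd r\lesssim t^{-(1+s)/2}.
\]

(c) By (b), $\|\Delta f\|_{-1-s}\lesssim1$. The identity $P_tf=P_1f-\int_t^1P_r\Delta f\dd r$ then gives
\[
\|P_tf\|_\infty\lesssim1+\int_t^1r^{-(1+s)/2}\dd r\lesssim1,\qquad\|\nabla P_tf\|_\infty\lesssim1+\int_t^1r^{-1-s/2}\dd r\lesssim t^{-s/2}.
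\]

(d) For $r\in[0,1]$ we have $\|P_{r+t}f\|_\infty\lesssim t^{\theta/2}$ and
\[
r^{1/4}\|\nabla P_{r+t}f\|_\infty\lesssim r^{1/4}(r+t)^{(\theta-1)/2}\leq t^{\theta/2-1/4}.\qedhere
\]
\end{proof}

The initial conditions in \cite{MS25} are described by test functions. Write $\phi_x^\lambda(z)=\lambda^{-Q}\phi(\lambda^{-1}\cdot(x^{-1}z))$. For $\eta\in(-1,0)$, a distribution $f$ belongs to $\cC^\eta(S)$ if $|\langle f,\phi_x^\lambda\rangle|\lesssim\lambda^\eta$ uniformly over $x\in\G$, $\lambda\in(0,1)$ and smooth $\phi$ supported in the unit ball with $|\phi|,|X_i\phi|\leq1$. Here the pairing is on $\G$, and the unit ball may be that of any homogeneous norm.

\begin{lemma}\label{lem:initial}
If $\eta\in(-1,0)$ and $f\in\cC^\eta(S)$, then $\|f\|_\eta<\infty$.
\end{lemma}
\begin{proof}
Take $\phi$ smooth, supported in the unit ball and of integral one, and set $\phi_{(y)}(z)=\phi(z)p_1(yz)$. Then $p_1(z)=\int_\G\phi_{(y)}(y^{-1}z)\dd y$, so
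\[
P_{\lambda^2}f(x)=\langle f,(p_1)_x^\lambda\rangle=\int_\G\big\langle f,(\phi_{(y)})^\lambda_{x(\lambda\cdot y)}\big\rangle\dd y .
\]
This is $O(\lambda^\eta)$, because $\|\phi_{(y)}\|_\infty+\|\nabla\phi_{(y)}\|_\infty$ decays rapidly in $y$.
\end{proof}

\section{A Fixed Point Theorem for Linear Evolution Equations}\label{sec:evolution}

Fix $T>0$, $\eta\in(-1,0)$ and $0<s<\frac12\wedge(1+\eta)$. Let $\cE$ be the Banach space of continuous functions $w:(0,T]\times S\to\R$ for which
\[
\|w\|_\cE=\sup_{t\in(0,T]}t^{-\eta/2}\big(\|w_t\|_\infty+t^{1/4}\|w_t\|_{1/2}\big)<\infty .
\]

\begin{prop}\label{prop:fixed}
Let $B:S\to\R^m$ and $Z:S\to\R$ be smooth, and let $\|w_0\|_\eta<\infty$. Then
\begin{equation}\label{eq:mild}
w_t=P_tw_0+\int_0^tP_{t-r}\big(Zw_r-2\dv(w_rB)\big)\dd r
\end{equation}
has a unique solution in $\cE$. The map $(w_0,B,Z)\mapsto w$ is Lipschitz on bounded sets for the norm $\|w_0\|_\eta+\|B\|_{-s}+\|Z\|_{-s}$.
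\end{prop}
\begin{proof}
Let $(Aw)_t$ denote the integral in \eqref{eq:mild} and put $N=\|B\|_{-s}+\|Z\|_{-s}$. Since $s<1/2$, Lemma~\ref{lem:holder}(a),(b) gives
\[
\|Zw_r-2\dv(w_rB)\|_{-1-s}\lesssim N\|w_r\|_{1/2}.
\]
Set $\nu=\frac34+\frac s2<1$ and $\mu=\frac14-\frac\eta2<1$. By Lemma~\ref{lem:holder}(d),
\[
\|(Aw)_t\|_\infty+t^{1/4}\|(Aw)_t\|_{1/2}\lesssim Nt^{1/4}\int_0^t(t-r)^{-\nu}\|w_r\|_{1/2}\dd r .
\]
Give $\cE$ the equivalent norm $\|(e^{-\lambda t}w_t)_t\|_\cE$, with $\lambda\geq1$. Let $\kappa=(1-\nu)/2$ and use $e^{-\lambda\tau}\leq(\lambda\tau)^{-\kappa}$. The operator norm of $A$ is then at most a multiple of
\[
N\sup_{t\leq T}t^\mu\int_0^te^{-\lambda(t-r)}(t-r)^{-\nu}r^{-\mu}\dd r\lesssim N\lambda^{-\kappa}.
\]
On a bounded set of data we may thus fix $\lambda$ so that $\|A\|\leq1/2$. Lemma~\ref{lem:holder}(d) also gives $\|P_\cdot w_0\|_\cE\lesssim\|w_0\|_\eta$, so the unique solution is $w=(1-A)^{-1}P_\cdot w_0$. For a second set of data,
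\[
w-w'=(1-A)^{-1}\big(P_\cdot(w_0-w_0')+(A-A')w'\big).
\]
The Lipschitz bound follows because $A$ is linear in $(B,Z)$.
\end{proof}

For $w\in\cE$, equation \eqref{eq:mild} is equivalent to requiring that $\partial_tw=\Delta w-2\dv(wB)+Zw$ in the sense of distributions and that $w_t\to w_0$ in $\cD'(S)$ as $t\to0$. Indeed, the coefficients are smooth and $\|w_r\|_\infty$ is integrable in $r$, so one may test against $r\mapsto P_{t-r}\phi$ with $\phi\in C^\infty(S)$.

Taking $B=0$ gives the solution of $\partial_tu=\Delta u+\zeta u$ for a smooth potential $\zeta$. By Gronwall's lemma it is the only mild solution with $\int_0^T\|u_t\|_\infty\dd t<\infty$.

Let $\cX$ be the completion of $C^\infty(S)^2$ under the norm
\[
\|(W,Z)\|_\cX=\|W\|_{-s}+\|\nabla W\|_{-s}+\|Z\|_{-s}.
\]

\begin{theorem}\label{th:deterministic}
Let $\|u_0\|_\eta<\infty$. There is a continuous map $\cS:\cX\to\cE$ such that, for all $\zeta,W\in C^\infty(S)$, the solution of $\partial_tu=\Delta u+\zeta u$ with initial condition $u_0$ is
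\[
u=\cS\big(W,\ \zeta+\Delta W+|\nabla W|^2\big).
\]
\end{theorem}
\begin{proof}
A smooth pair $(W,Z)$ determines $\zeta=Z-\Delta W-|\nabla W|^2$ and hence $u$. It suffices to show that this map is Lipschitz on bounded sets for the norm of $\cX$, as it then extends to the completion.

By Lemma~\ref{lem:holder}(c), $\|W\|_{1-s}\lesssim\|(W,Z)\|_\cX$. By Lemma~\ref{lem:holder}(a), $\|\cdot\|_{1-s}$ is submultiplicative up to a constant. The exponential series therefore shows that $W\mapsto e^{\pm W}$ is Lipschitz on bounded sets for this norm. Since $1-s>-\eta$ and $1-s>1/2$, the same lemma gives, for smooth $f$,
\[
\|fu_0\|_\eta\lesssim\|f\|_{1-s}\|u_0\|_\eta,\qquad\|fw\|_\cE\lesssim\|f\|_{1-s}\|w\|_\cE .
\]
By \eqref{eq:transformed}, the function $w=e^Wu\in\cE$ solves \eqref{eq:mild} with data $(e^Wu_0,\nabla W,Z)$. Thus $u=e^{-W}w$ is obtained from $(W,Z)$ by composing maps which are Lipschitz on bounded sets, by the bounds above and Proposition~\ref{prop:fixed}.
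\end{proof}

\section{The Anderson Equation on Stratified Lie Groups}\label{sec:anderson}

We work with the noises of \cite[Assumption~6.1]{MS25}, except that the kernel need not be symmetric.

\begin{assumption}\label{ass:noise}
For some $\al\in(-Q/2,0)$, the noise is $\xi=\tilde\xi*\fc$, where $\tilde\xi$ is a white noise on $S$ and $\fc$ is a measurable function on $\G$ with bounded support and $|\fc(x)|\lesssim|x|^{\al-Q/2}$.
\end{assumption}

A mollifier is a function $\rho\in C_c^\infty(\G)$ of integral one. We write $\rho^\eps(x)=\eps^{-Q}\rho(\eps^{-1}\cdot x)$ and $\xi_\eps=\xi*\rho^\eps$ for $\eps\in(0,1)$.

\begin{theorem}\label{th:main}
Let $\xi$ satisfy Assumption~\ref{ass:noise} with $\al\in(-3/2,-1)$. Let $T>0$, $\eta\in(-(2+\al),0)$ and $u_0\in\cC^\eta(S)$. There is a random function $u\in\cE$ with the following property. For every mollifier $\rho$ there are constants $c_\eps=c_\eps(\rho)$ with $0\leq c_\eps\lesssim\eps^{2+2\al}$ such that the solutions $u_\eps$ of \eqref{eq:pam} converge to $u$ in $\cE$, in probability. In particular,
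\begin{equation}\label{eq:conclusion}
\sup_{(t,x)\in(0,T]\times S}t^{-\eta/2}|u_\eps(t,x)-u(t,x)|\longrightarrow0
\end{equation}
in probability as $\eps\to0$.
\end{theorem}

\begin{remark}
In \cite[Thm.~6.4]{MS25} both $\fc$ and $\rho$ are symmetric, and the weight in \eqref{eq:conclusion} is $t^{-\eta}$. Since $t^{-\eta}\leq T^{-\eta/2}t^{-\eta/2}$, Theorem~\ref{th:main} contains that result. As usual, the constants are fixed only up to a finite shift: replacing $c_\eps$ by $c_\eps+c+o(1)$ multiplies the limit by $e^{-ct}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The hypotheses allow us to fix $s$ with
\[
-1-\al<s<\tfrac12\wedge(1+\eta).
\]
They also force $Q>2$, that is $Q\geq3$. Let $G$ be as in Theorem~\ref{th:folland}, and let $K=\chi G$, where $\chi\in C_c^\infty(\G)$ equals one near $e$. Then $\Delta K=-\delta_e+\psi$ with $\psi\in C_c^\infty(\G)$. Define the smooth random fields
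\[
Y_\eps=\xi_\eps*K,\qquad q_\eps=|\nabla Y_\eps|^2-\E|\nabla Y_\eps|^2,\qquad V_\eps=q_\eps*K,\qquad W_\eps=Y_\eps+V_\eps,
\]
and the constants
\[
c_\eps=\sum_{i=1}^m\|\fc*\rho^\eps*X_iK\|_{L^2(\G)}^2 .
\]
Since $\Delta W_\eps=-\xi_\eps-q_\eps+(\xi_\eps+q_\eps)*\psi$, the potential $Z_\eps=\xi_\eps-c_\eps+\Delta W_\eps+|\nabla W_\eps|^2$ equals
\begin{equation}\label{eq:Z}
Z_\eps=\big(\E|\nabla Y_\eps|^2-c_\eps\big)+(\xi_\eps+q_\eps)*\psi+2\nabla Y_\eps\cdot\nabla V_\eps+|\nabla V_\eps|^2 .
\end{equation}
By Lemma~\ref{lem:initial} and Theorem~\ref{th:deterministic}, $u_\eps=\cS(W_\eps,Z_\eps)$ with $\cS$ continuous and independent of $\rho$. The theorem therefore follows from the next proposition.
\end{proof}

\begin{prop}\label{prop:converge}
The pairs $(W_\eps,Z_\eps)$ converge in $L^1(\Omega;\cX)$ to a limit which does not depend on $\rho$. Moreover, $c_\eps\lesssim\eps^{2+2\al}$.
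\end{prop}

\subsection{Stochastic Estimates}\label{sec:stochastic}

For the rest of the paper, fix $\sigma$ and $a$ with
\[
0<-2-2\al<\sigma<2s<1,\qquad a=(Q+\sigma)/2 .
\]
Let $\cL=\{K,\psi,X_1K,\dots,X_mK\}$. Each $L\in\cL$ is compactly supported, continuous away from $e$, and satisfies $|L|_{Q-1}<\infty$. Put
\[
k_\eps^L=\fc*\rho^\eps*L,\qquad\text{so that}\qquad\xi_\eps*L=\tilde\xi*k_\eps^L .
\]
These kernels are smooth and supported in a ball independent of $\eps$. The mollifier enters the proof only through the following lemma.

\begin{lemma}\label{lem:kernels}
For $L\in\cL$ one has $|\fc*L|_a<\infty$ and $|k_\eps^L-\fc*L|_a\to0$ as $\eps\to0$. Moreover, $\|k_\eps^L\|_{L^2(\G)}^2\lesssim\eps^{2+2\al}$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{eq:mollified}
|\rho^\eps*L(x)|\lesssim(|x|+\eps)^{1-Q}.
\end{equation}
If $|x|\geq C\eps$ with $C$ large, then $|y^{-1}x|\geq|x|/2$ for $y$ in the support of $\rho^\eps$, and the claim follows. Otherwise the left-hand side is at most a multiple of $\eps^{-Q}\int_{|z|\lesssim\eps}|z|^{1-Q}\dd z\lesssim\eps^{1-Q}$.

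Let $b=Q+\al+\sigma/2$, which lies in $(Q-1,Q)$. By \eqref{eq:mollified}, $|x|^b|\rho^\eps*L-L|(x)\lesssim\delta^{b-Q+1}$ for $|x|\leq\delta$. On $\{|x|\geq\delta\}$ we have $\rho^\eps*L\to L$ uniformly, with bounded supports. Hence $|\rho^\eps*L-L|_b\to0$. Since $Q/2-\al<Q$ and $(Q/2-\al)+b-Q=a$, the first two assertions follow from Lemma~\ref{lem:conv}.

Finally, \eqref{eq:mollified} gives $|\rho^\eps*L|_{Q-1}\lesssim1$ and $|\rho^\eps*L|_{Q-2}\lesssim\eps^{-1}$. As $Q/2-\al>2$, Lemma~\ref{lem:conv} applies in both cases and yields
\[
|k_\eps^L(x)|^2\lesssim\min\big(|x|^{2+2\al-Q},\ \eps^{-2}|x|^{4+2\al-Q}\big).
\]
Integrate the first bound over $|x|>\eps$ and the second over $|x|\leq\eps$.
\end{proof}

Let $I_n$ be the $n$-fold Wiener integral with respect to $\tilde\xi$. We use the following standard facts; see \cite[Sec.~1.1.2]{Nua06} and \cite[Thm.~5.10]{Jan97}.
\begin{itemize}
\item One has $\E I_n(F)^2\leq n!\,\|F\|_{L^2}^2$, with equality when $F$ is symmetric.
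\item One has $I_1(f)I_1(g)=I_2(f\otimes g)+\langle f,g\rangle$ and, for symmetric $H$,
\[
I_1(f)I_2(H)=I_3(f\otimes H)+2I_1\Big(\int_Sf(z)H(z,\cdot)\dd z\Big).
\]
\item On the sum of the Wiener chaoses of order at most four, all $L^p(\Omega)$ norms with $2\leq p<\infty$ are equivalent.
\end{itemize}

For a smooth random field $f$ on $S$ with values in these chaoses, let $[f]$ be the least $M\geq0$ such that
\[
\E\langle f,\phi\rangle^2\leq M^2\iint_{S\times S}\phi(x)\phi(y)\,d(x,y)^{-\sigma}\dd x\dd y\qquad\text{for all smooth }\phi\geq0 .
\]
This is a seminorm. We have $[f]\lesssim1$ whenever $|\E f(x)f(y)|\lesssim d(x,y)^{-\sigma}$. As $S$ has finite diameter, this is the case in particular when $\sup_x\E f(x)^2\lesssim1$. The next lemma is a version of Kolmogorov's criterion.

\begin{lemma}\label{lem:kolmogorov}
One has $\E\|f\|_{-s}\lesssim[f]$.
\end{lemma}
\begin{proof}
Let $t\leq1$. Splitting the integral at $d(y,z)=\sqrt t$ and using \eqref{eq:ultra} gives
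\[
\int_Sp_t^S(x,z)\,d(y,z)^{-\sigma}\dd z\lesssim t^{-\sigma/2}.
\]
The choice $\phi=p_t^S(x,\cdot)$ thus yields $\E|P_tf(x)|^2\lesssim[f]^2t^{-\sigma/2}$. By the equivalence of moments, for any $p\geq2$,
\[
\E\|P_tf\|_\infty\lesssim t^{-Q/(2p)}\,\E\|P_{t/2}f\|_{L^p(S)}\lesssim[f]\,t^{-Q/(2p)-\sigma/4}.
\]
Since $\|P_tf\|_\infty$ is non-increasing in $t$, we have $\|f\|_{-s}\lesssim\sum_{n\geq0}2^{-ns/2}\|P_{2^{-n}}f\|_\infty$. The expectation of this sum is $O([f])$ once $Q/p<s-\sigma/2$.
\end{proof}

\begin{lemma}\label{lem:multilinear}
Let $k_1,\dots,k_4$ be smooth kernels supported in a fixed ball, with $|k_i|_a\leq1$, and let $L,L'\in\cL$. Set $g_i=\tilde\xi*k_i$ and
\[
\fr=\E[g_1g_2]-\int_\G k_1k_2,\qquad h=\big(g_1g_2-\E[g_1g_2]\big)*L,\qquad h'=\big(g_3g_4-\E[g_3g_4]\big)*L' .
\]
Then $[g_1]+[\fr]+[h]+[hh']+[g_3h]\lesssim1$.
\end{lemma}
\begin{proof}
We shall use the two inequalities
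\begin{equation}\label{eq:two}
\begin{aligned}
\int_Sd(x,z)^{1-Q}d(z,y)^{-2\sigma}\dd z&\lesssim d(x,y)^{-\sigma},\\
\int_Sd(x,z)^{1-\sigma-Q}d(z,y)^{-\sigma}\dd z&\lesssim d(x,y)^{-\sigma}.
\end{aligned}
\end{equation}
Since $\sigma<1$ and $S$ has finite diameter, $d^{-2\sigma}\lesssim d^{-1-\sigma}$ and $d^{-\sigma}\lesssim d^{-1}$. So \eqref{eq:two} follows from Lemma~\ref{lem:conv} with the pairs of exponents $(Q-1,1+\sigma)$ and $(Q-1+\sigma,1)$.

\emph{The fields $g_1$ and $\fr$.} We have $g_i(x)=I_1(k_i^S(x,\cdot))$. Unfolding the integral over $S$ gives
\[
R_{ij}(x,y):=\E g_i(x)g_j(y)=\sum_{\gamma\in\Gamma}\int_\G k_i(z^{-1}x)k_j(z^{-1}\gamma y)\dd z .
\]
By Lemma~\ref{lem:conv} the term indexed by $\gamma$ is $O(|x^{-1}\gamma y|^{-\sigma})$, and by \eqref{eq:lattice} only boundedly many terms are non-zero. Therefore
\begin{equation}\label{eq:cov}
|R_{ij}(x,y)|\lesssim d(x,y)^{-\sigma},
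\end{equation}
which bounds $[g_1]$. When $x=y$, the term $\gamma=e$ equals $\int_\G k_ik_j$, and the other terms are bounded by the second part of \eqref{eq:lattice}. Hence $\|\fr\|_\infty\lesssim1$.

\emph{The fields $h$ and $hh'$.} The covariance of $g_1g_2$ is $R_{11}R_{22}+R_{12}R_{21}=O(d^{-2\sigma})$. By the first line of \eqref{eq:two},
\[
\E h(x)^2\lesssim\iint d(x,z)^{1-Q}d(z,y)^{-2\sigma}d(y,x)^{1-Q}\dd z\dd y\lesssim\int d(x,y)^{1-\sigma-Q}\dd y\lesssim1 .
\]
The same holds for $h'$. The Cauchy--Schwarz inequality and the equivalence of moments then give $\E(h(x)h'(x))^2\lesssim1$.

\emph{The field $g_3h$.} Write $h(x)=I_2(H_x)$ with $H_x$ symmetric. By the product formula, $g_3h=\tau+\ell$, where $\tau(x)=I_3(k_3^S(x,\cdot)\otimes H_x)$ and
\[
\ell(x)=\int_SL^S(x,z)\big(R_{31}(x,z)g_2(z)+R_{32}(x,z)g_1(z)\big)\dd z .
\]
For smooth $\phi\geq0$,
\[
\E\langle\tau,\phi\rangle^2\leq6\iint\phi(x)\phi(y)R_{33}(x,y)\langle H_x,H_y\rangle\dd x\dd y .
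\]
Since $2\langle H_x,H_y\rangle=\E h(x)h(y)$ is bounded, \eqref{eq:cov} gives $[\tau]\lesssim1$. Finally, by \eqref{eq:cov} and two applications of the second line of \eqref{eq:two},
\[
|\E\ell(x)\ell(y)|\lesssim\iint d(x,z)^{1-\sigma-Q}d(z,z')^{-\sigma}d(z',y)^{1-\sigma-Q}\dd z\dd z'\lesssim d(x,y)^{-\sigma}.
\]
Thus $[\ell]\lesssim1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converge}]
The bound on $c_\eps$ is part of Lemma~\ref{lem:kernels}. Each of $W_\eps$, $X_iW_\eps$ and $Z_\eps$ is a fixed finite sum of fields of the five types in Lemma~\ref{lem:multilinear}, with the $k_j$ chosen among the kernels $k_\eps^L$, $L\in\cL$. Indeed, $\xi_\eps*L$ is of type $g_1$ and $q_\eps*L$ is a sum of fields of type $h$. This covers $W_\eps$, $X_iW_\eps$ and the second term of \eqref{eq:Z}. The other three terms of \eqref{eq:Z} are sums of fields of types $\fr$, $g_3h$ and $hh'$ respectively.

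Each of the five types is multilinear in the kernels $k_j$ which it involves. Let $(\bar W_\delta,\bar Z_\delta)$ and $\bar k_\delta^L$ be built from a second mollifier $\bar\rho$, possibly equal to $\rho$. By Lemma~\ref{lem:kernels}, the norms $|k_\eps^L|_a$ and $|\bar k_\delta^L|_a$ are bounded for small $\eps,\delta$. Exchanging the kernels one at a time and applying Lemmas~\ref{lem:kolmogorov} and~\ref{lem:multilinear}, we obtain
\[
\E\|(W_\eps,Z_\eps)-(\bar W_\delta,\bar Z_\delta)\|_\cX\lesssim\max_{L\in\cL}|k_\eps^L-\bar k_\delta^L|_a .
\]
The right-hand side tends to zero as $\eps,\delta\to0$, because both kernels converge to $\fc*L$. Taking $\bar\rho=\rho$ shows that the family is Cauchy in $L^1(\Omega;\cX)$. Taking $\bar\rho$ arbitrary shows that the limit does not depend on the mollifier.
\end{proof}

\end{document}
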